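# On Logarithmic Modules and Verma Resolutions for W-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principal W-algebra of a simply-laced simple Lie algebra $\mathfrak g$ is studied at central charge $c=\operatorname{rank}\mathfrak g$. Its finite length modules with completely degenerate composition factors are classified, with no assumption that any zero mode is diagonalisable. They form a category equivalent to that of the finite-dimensional representations of the algebraic group $G\ltimes\mathfrak g^*$. All extension groups between the irreducible modules are computed, as are the radical layers of the corresponding Verma modules.

These results are applied to a problem raised by Bouwknegt, McCarthy and Pilch in 1993. For the $W_3$ algebra at $c=2$, every completely degenerate irreducible module is shown to have a finite resolution by generalised Verma modules, of one of three types, as they conjectured. For every $\mathfrak g$ of rank at least three, no such resolution exists when the highest weight is regular.

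## 1. Introduction

Every submodule of a Virasoro Verma module is generated by singular vectors [FFu]. This leads to resolutions of the irreducible modules by Verma modules, a basic tool for computing characters and BRST cohomology. For W-algebras of higher rank the picture is much less clear, because the zero modes of the higher spin fields fail to be diagonalisable even on Verma modules.

Bouwknegt, McCarthy and Pilch met this difficulty in their study of W-gravity. They observed that irreducible modules at $c=\operatorname{rank}\mathfrak g$ need not have Verma resolutions. They suggested that resolutions do exist if one admits *generalised* Verma modules, on whose lowest energy space the zero modes may have Jordan blocks [BMP1, Section 2]. For $W_3$, they conjectured finite resolutions of three types, according as the highest weight lies inside the dominant chamber, on a wall, or at the origin [BMP2, Conjecture 3.1]. The evidence was a computer calculation of singular vectors at low levels, and the resolutions became an input to their analysis of $W_3$ gravity [BMP3, Section 2.4].

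Much has been learnt since. The composition multiplicities of Verma modules were conjectured by de Vos and van Driel [dVvD] and determined by Arakawa [Ar]. Dhillon and Raskin realised category $\mathcal O$ in terms of Whittaker modules and proved a localisation theorem at regular weights [DR]. The affine weights relevant here are singular, however, and multiplicities alone do not say which submodules are generated by singular vectors. In rank one, extensions between irreducible modules were computed in [BNW, GK]. To our knowledge, the resolution conjecture has remained open.

We settle it by describing the whole category in which these modules live, logarithmic modules included. The conjectured resolutions are displayed in [BMP2] as diagrams. We derive their terms independently and list them in full. We make no arrow-by-arrow comparison with the diagrams, but we do check the outcome against the tables of singular vectors from which they were inferred. We also show that the suggestion fails in every rank above two.

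Several ingredients have a history. We use Li's $\Delta$-operator [Li], which has been used to build logarithmic modules in [FFHST, AM, Hu]. The view of the $c=\operatorname{rank}\mathfrak g$ theory as an orbifold by a continuous group appears in [GS]. The last step in the proof of Theorem 4.1 is the standard argument for dual pairs [KR, DLM1]. The triangularity in Lemma 5.1 is of a kind familiar from coherent sheaves on the nilpotent cone [Be].

Section 2 fixes notation and states the results that we quote. Section 3 constructs a functor from equivariant modules over $\mathbb C[\mathfrak g]$ to modules over the W-algebra, and Section 4 shows that it preserves submodule lattices. Section 5 locates the generalised Verma modules in its image, which leads to the classification in Section 6. The $W_3$ resolutions are built in Section 7 and the obstruction in higher rank is found in Section 8. The results are collected in Section 9.

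## 2. Notation, Conventions and Background

Let $\mathfrak g$ be simple and simply-laced of rank $r$, and let $G$ be the simply connected group. Let $B$ be a Borel subgroup, with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. We normalise the invariant form so that roots have squared length $2$, and we identify $\mathfrak h$ with $\mathfrak h^*$. The root lattice, weight lattice, dominant weights, Weyl group and Weyl vector are $Q$, $P$, $P_+$, $\mathsf W$ and $\rho$. The irreducible $G$-module of highest weight $\lambda$ is $V_\lambda$. Put $h_\mu=\frac12(\mu,\mu)$, so that
$$\mu\in P_+\ \text{ and }\ \nu>\mu\quad\Longrightarrow\quad h_\nu>h_\mu. \tag{2.1}$$

**The W-algebra.** Let $\pi_\mu$ be the Fock space of momentum $\mu\in\mathfrak h$, with lowest vector $e^\mu$. Put $\mathbb V=\bigoplus_{\mu\in P}\pi_\mu=\bigoplus_{\gamma\in P/Q}\mathbb V_\gamma$. The lattice vertex algebra $\mathbb V_Q$ is generated by currents $X(z)=\sum X_nz^{-n-1}$, $X\in\mathfrak g$, with
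$$[X_m,Y_n]=[X,Y]_{m+n}+m(X,Y)\delta_{m+n,0}.$$
The $\mathbb V_\gamma$ are irreducible and pairwise non-isomorphic over this affine algebra [FK], and $\mathbb V$ is isomorphic to its contragredient. The zero modes integrate to an action of $G$, whose centre acts on $\mathbb V_\gamma$ by the character $\gamma$. We call the conformal grading of $\mathbb V$ the *energy*.

The principal W-algebra at $c=r$ is $\mathcal W=\mathbb V_Q^G\subset\pi_0$. It is freely generated by $r$ homogeneous elements. Modulo terms containing a Heisenberg mode $X_{-n}$ with $n\geq2$, these are basic $\mathsf W$-invariant polynomials in the modes $X_{-1}$, $X\in\mathfrak h$. For these facts see [BBSS, FFr, FKRW], or the summary in [BM].

The zero mode of $a\in\mathcal W$ acts on $e^\mu$ by a $\mathsf W$-invariant polynomial $\chi_a(\mu)$. Zhu's algebra is spanned by ordered monomials in the generators, so $a\mapsto\chi_a$ identifies it with $Z=\mathbb C[\mathfrak h]^{\mathsf W}$.

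**Modules.** Our $\mathcal W$-modules are direct sums of generalised $L_0$-eigenspaces, whose eigenvalues are again called energies. A vector is *singular* if it is killed by all modes that lower the energy. It need not be an eigenvector of the zero modes. The singular vectors of a module $N$ form a $Z$-module $\operatorname{Sing}N$.

For a finite-dimensional $Z$-module $U$, the *generalised Verma module* $M(U)$ is defined by
$$\operatorname{Hom}_{\mathcal W}(M(U),N)=\operatorname{Hom}_Z(U,\operatorname{Sing}N).$$
It is spanned by ordered monomials in the energy-raising modes of the generators, applied to $U$ [DLM2, DSK]. If $L_0$ has the single eigenvalue $h_\mu$ on $U$, it follows that
$$\operatorname{ch}M(U)\leq\dim U\cdot\operatorname{ch}\pi_\mu \tag{2.2}$$
coefficientwise. When $U$ is the one-dimensional module given by evaluation at $\mu$, we obtain the Verma module $M(\mu)$, with irreducible quotient $L(\mu)$. The modules $L(\lambda)$ with $\lambda\in P_+$ are called *completely degenerate*.

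**Li's operator.** For $x\in\mathfrak g$, set
$$\Delta(x,z)=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}{n}x_nz^{-n}\Big).$$
Call $x$ *integral* if it is conjugate to an element of $P\subset\mathfrak h$. Such elements are Zariski dense in $\mathfrak g$. For integral $x$, the formula $a\mapsto Y(z^{x_0}\Delta(x,z)a,z)$ defines a new $\mathbb V_Q$-module structure on $\mathbb V$ [Li, Proposition 2.1]. If $[x,X]=kX$, then $X_m$ acts in this structure as $X_{m+k}+\delta_{m,0}(x,X)$.

**Induction.** For a rational $B$-module $\mathcal E$, write $H^j(\mathcal E)=H^j(G/B,G\times_B\mathcal E)$ and $I(\mathcal E)=H^0(\mathcal E)$. Frobenius reciprocity reads $(V\otimes I(\mathcal E))^G=(V\otimes\mathcal E)^B$. Bott's theorem says that $H^j(\mathbb C_{-\kappa})=V_\nu^*$ if $w(\kappa+\rho)=\nu+\rho$ for some $\nu\in P_+$ and some $w\in\mathsf W$ of length $j$, and that it vanishes otherwise.

We also use the vanishing theorem [Bro, Theorem 2.4]
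$$H^j(\mathbb C[\mathfrak n]\otimes\mathbb C_{-\mu})=0\qquad(j>0,\ \mu\in P_+). \tag{2.3}$$
It implies that the graded multiplicity of $V_\nu^*$ in $I(\mathbb C[\mathfrak n]\otimes\mathbb C_{-\mu})$ is Lusztig's polynomial $m_\nu^\mu(t)$ [He, Bry]. The value $m_\nu^\mu(1)$ is the multiplicity of the weight $\mu$ in $V_\nu$.

## 3. Constructing Logarithmic Modules

Let $R=\mathbb C[\mathfrak g]$ and let $\mathfrak m$ be the ideal of the origin. An *equivariant module* is an $R$-module $E$ with a compatible rational action of $G$. We write $E[\lambda]=(V_\lambda\otimes E)^G$, and we say that $\lambda$ *occurs* in $E$ if $E[\lambda]\neq0$.

We call $E$ *admissible* if, for each $\lambda$, the space $E[\lambda]$ is finite-dimensional and $(\mathfrak m^nE)[\lambda]=0$ for large $n$. This property passes to subquotients. It holds if $E$ is non-negatively graded with all $E[\lambda]$ finite-dimensional. The simple admissible modules are the $V_\lambda^*$, with $\mathfrak m$ acting as zero.

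Every finite-dimensional equivariant module is admissible, since its support is finite and $G$-stable, hence is the origin. These modules are thus the finite-dimensional rational representations of $G\ltimes\mathfrak g^*$, where $\mathfrak g^*\subset R$ is regarded as a vector group. We denote their category by $\mathcal C$.

For $a\in\mathcal W$ and any $x\in\mathfrak g$, put
$$Y^x(a,z)=Y(\Delta(x,z)a,z).$$
Each mode of this field depends polynomially on $x$. It changes the energy by the same amount as the corresponding mode of $Y(a,z)$. Moreover, $gY^x(a,z)g^{-1}=Y^{gx}(a,z)$ for $g\in G$. The modes are therefore $G$-invariant elements of $\operatorname{End}\mathbb V\otimes R$, so they act on
$$F(E)=(\mathbb V\otimes E)^G.$$

**Proposition 3.1.** *For admissible $E$, this action makes $F(E)$ a $\mathcal W$-module. Its generalised $L_0$-eigenspaces are finite-dimensional and are given by the energy grading of $\mathbb V$. The functor $F$ is exact and kills no non-zero module.*

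*Proof.* The mode $x_0$ kills $\mathcal W$ and commutes with $\Delta(x,z)$. Li's theorem therefore shows that $Y^x$ is a $\mathcal W$-module structure when $x$ is integral. On a given vector, each instance of the Borcherds identity is a finite polynomial identity in $x$. By density it holds over $R$, hence on $\mathbb V\otimes E$ and on $F(E)$.

Write $\mathbb V=\bigoplus_\lambda V_\lambda\otimes H_\lambda$. By (2.1), $e^\lambda$ is a highest weight vector for $G$. So $H_\lambda$ has lowest energy $h_\lambda$, with multiplicity one. The decomposition
$$F(E)=\bigoplus_{\lambda\in P_+}H_\lambda\otimes E[\lambda] \tag{3.1}$$
now gives the finite-dimensionality and the last assertion.

Finally, $L_0$ acts as the energy plus $x_0+\frac12(x,x)$. These extra terms map $F(\mathfrak m^nE)$ into $F(\mathfrak m^{n+1}E)$, so they are nilpotent on each energy space. ∎

**Example 1.** Take $E=V_\lambda^*\oplus V_\lambda^*$, and let the linear function $(X,\cdot)$ map the first summand to the second by the action of $X$. On $F(E)$, the operator $x_0$ maps the first summand to the second by minus the Casimir eigenvalue. For $\lambda\neq0$, the mode $L_0$ therefore has Jordan blocks of rank two.

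**Lemma 3.2.** *For $E\in\mathcal C$, the contragredient of $F(E)$ is naturally isomorphic to $F(E^*)$, where $E^*$ is the dual representation of $G\ltimes\mathfrak g^*$.*

*Proof.* Let $x$ be integral and $[x,X]=kX$. On the contragredient of Li's twist of $\mathbb V$, the mode $X_m$ acts as minus the transpose of $X_{-m+k}+\delta_{m,0}(x,X)$. This is its action on the twist of the contragredient $\mathbb V'$ by $-x$. The currents generate $\mathbb V_Q$, so these two modules coincide.

Restricted to $\mathcal W$, this equality is a polynomial identity in $x$, so it holds over $R$. Linear functions act on $E^*$ by minus their transposes, and $\mathbb V'\cong\mathbb V$. Taking $G$-invariants gives the result. ∎

## 4. The Submodule Theorem

The next result is the key to everything that follows. The idea is that products of currents in the twisted action contain logarithms, and a submodule must be preserved by the coefficient of each power of a logarithm separately.

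**Theorem 4.1.** *Let $E$ be admissible. Every $\mathcal W$-submodule of $F(E)$ equals $F(E')$ for a unique equivariant submodule $E'\subseteq E$.*

*Proof.* Uniqueness is clear from (3.1). Let $N\subseteq F(E)$ be a submodule. It is graded by energy, by Proposition 3.1. For $X\in\mathfrak g$ and $k\geq0$, define
$$X^{(k)}(z)=\sum_mX^{(k)}_mz^{-m-1}=\big((\operatorname{ad}x)^kX\big)(z)+\delta_{k,0}\,(x,X)z^{-1}.$$
We regard the modes $X^{(k)}_m$ as elements of $\mathbb A=\mathcal U\otimes R$, where $\mathcal U$ is the enveloping algebra of the affine algebra at level one.

*Step 1: Separating the logarithms.* Let $\sum X_1\otimes\dots\otimes X_n\in\mathfrak g^{\otimes n}$ be an invariant tensor. (Here subscripts label the tensor factors.) We claim that for every $k\in\mathbb N^n$, the submodule $N$ is preserved by all coefficients of
$$T_k(z)=\sum X_1^{(k_1)}(z_1)\cdots X_n^{(k_n)}(z_n).$$

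Put $z_i=1+u_i$ and $p=\prod_{i<j}(u_i-u_j)^2=\prod_{i<j}(z_i-z_j)^2$. By locality and invariance,
$$a(u)=p\sum X_1(u_1)\cdots X_n(u_n)\mathbf 1$$
lies in $\mathcal W[[u_1,\dots,u_n]]$. From $[x_m,X(u)]=u^m[x,X](u)+m(x,X)u^{m-1}$ and $(x,[x,X])=0$, we obtain
$$\Delta(x,1)X(u)\Delta(x,1)^{-1}=\big(e^{\log(1+u)\operatorname{ad}x}X\big)(u)+\frac{(x,X)}{1+u}. \tag{4.1}$$

We now recall associativity [FHL]. A matrix element of $p\,X_1(z_1)\cdots X_n(z_n)$ between homogeneous vectors of $\mathbb V$ is a Laurent polynomial. Its expansion in the $u_i$ is the same matrix element of $Y(p\,X_1(u_1)\cdots X_n(u_n)\mathbf 1,1)$. This remains true if some of the currents are omitted.

Let $w\in N$ be homogeneous and let $\mathrm{pr}_h$ denote projection onto energy $h$. Since $\Delta(x,1)\mathbf 1=\mathbf 1$, associativity and (4.1) give
$$\mathrm{pr}_h\,Y^x(a(u),1)\,w=\sum_{k\in\mathbb N^n}\ \prod_i\frac{(\log z_i)^{k_i}}{k_i!}\ \mathrm{pr}_h\big(p\,T_k(z)\,w\big). \tag{4.2}$$
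Each $\mathrm{pr}_h(p\,T_k(z)w)$ is a Laurent polynomial with coefficients in the energy $h$ part of $F(\mathfrak m^{k_1+\dots+k_n}E)$. By admissibility, the sum is finite.

The left side of (4.2) vanishes modulo $N$. The functions $\log z_i$ are algebraically independent over $\mathbb C(z_1,\dots,z_n)$, so each $\mathrm{pr}_h(p\,T_k(z)w)$ vanishes modulo $N$ as well. The series $\mathrm{pr}_h(T_k(z)w)$ has coordinates in the field $\mathbb C((z_1))\cdots((z_n))$, so we may cancel $p$. This proves the claim.

*Step 2: $N$ is preserved by $\mathbb A^G$.* We have
$$[X^{(1)}_1,Y^{(0)}_{-1}]-[X^{(1)}_0,Y^{(0)}_0]=(x,[X,Y]).$$
Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, the modes $X^{(k)}_m$ generate all linear functions of $x$, and therefore all of $\mathbb A$. Each map $X\mapsto X^{(k)}_m$ is $G$-equivariant. Thus $\mathbb A$ is an equivariant quotient of the tensor algebra on copies of $\mathfrak g$ indexed by $(k,m)$. As $G$ is reductive, $\mathbb A^G$ is spanned by the coefficients considered in Step 1.

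*Step 3: Recovering $E'$.* The subspace $\mathbb AN\subseteq\mathbb V\otimes E$ is $G$-stable, and reductivity gives $(\mathbb AN)^G=\mathbb A^GN=N$. The $\mathbb V_\gamma$ are irreducible and pairwise non-isomorphic, so
$$\mathbb AN=\bigoplus_\gamma\mathbb V_\gamma\otimes E_\gamma$$
for subspaces $E_\gamma\subseteq E$. These are necessarily stable under $R$ and $G$. Let $E'_\gamma$ be the part of $E_\gamma$ on which the centre of $G$ acts by $-\gamma$. It is an equivariant submodule, because the centre acts trivially on $R$. Then $N=F(\bigoplus_\gamma E'_\gamma)$. ∎

**Corollary 4.2.** *The functor $F$ is fully faithful on admissible modules, and $F(V_\lambda^*)=L(\lambda)$.*

*Proof.* Faithfulness follows from Proposition 3.1. The graph of a homomorphism $F(E_1)\to F(E_2)$ is $F(E')$ for some $E'\subseteq E_1\oplus E_2$. The projection $E'\to E_1$ becomes an isomorphism under $F$, so it is one. Hence $E'$ is itself a graph.

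Finally, $F(V_\lambda^*)=H_\lambda$ is irreducible by Theorem 4.1, and $Z$ acts on its lowest energy space by evaluation at $\lambda$. ∎

## 5. Generalised Verma Modules

For $\mu\in P$, define graded equivariant modules
$$E(\mu)=I(\mathbb C[\mathfrak n]\otimes\mathbb C_{-\mu}),\qquad A(\mu)=I(\mathbb C[\mathfrak b]\otimes\mathbb C_{-\mu}),$$
on which $R$ acts through restriction of functions. They are finitely generated, because $G\times_B\mathfrak b\to\mathfrak g$ is proper.

A non-zero element of $E(\mu)_d[\nu]=(V_\nu\otimes\mathbb C[\mathfrak n]_d\otimes\mathbb C_{-\mu})^B$ involves a weight of $V_\nu$ equal to $\mu$ plus a sum of $d$ positive roots. Hence
$$\nu\text{ occurs in }E(\mu)_d\quad\Longrightarrow\quad\nu\geq\mu\ \text{ and }\ \operatorname{ht}(\nu-\mu)\geq d. \tag{5.1}$$

For the rest of this section, $\mu$ is dominant. The projection $\mathfrak b\to\mathfrak h$ makes $\mathbb C[\mathfrak h]$ act on $A(\mu)$ by endomorphisms. We write $y$ for the variable in $\mathfrak h$ and $\mathfrak y\subset\mathbb C[\mathfrak h]$ for the ideal of the origin.

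Let $U$ be a finitely generated graded $\mathbb C[\mathfrak h]$-module. By (2.3), applied degree by degree, $\mathbb C[\mathfrak b]\otimes_{\mathbb C[\mathfrak h]}U\otimes\mathbb C_{-\mu}$ has no higher cohomology. Its induction is therefore exact in $U$, and a free presentation of $U$ gives
$$I\big(\mathbb C[\mathfrak b]\otimes_{\mathbb C[\mathfrak h]}U\otimes\mathbb C_{-\mu}\big)=A(\mu)\otimes_{\mathbb C[\mathfrak h]}U. \tag{5.2}$$
In particular, $A(\mu)/\mathfrak yA(\mu)=E(\mu)$. Only weights $\nu\geq\mu$ occur in $A(\mu)$, and $A(\mu)[\mu]=\mathbb C[\mathfrak h]$.

**Lemma 5.1.** *The module $A(\mu)$ is generated by its $V_\mu^*$-isotypic component. Let $P_\bullet\to A(\mu)$ be its minimal graded equivariant free resolution. For $i>0$, the generators of $P_i$ have positive degree, and only weights $\nu<\mu$ occur among them.*

*Proof.* The linear functions on $\mathfrak g$ that vanish on $\mathfrak b$ form a $B$-module isomorphic to $\mathfrak n$. The Koszul resolution of $\mathbb C[\mathfrak b]$, together with the vanishing of higher cohomology, gives [We, Chapter 5]
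$$\operatorname{Tor}^R_i(A(\mu),\mathbb C)=\bigoplus_{j\geq0}H^j\big(\Lambda^{i+j}\mathfrak n\otimes\mathbb C_{-\mu}\big).$$
The $j$-th summand has degree $i+j$.

Suppose that $\nu$ occurs in this summand. By Bott's theorem,
$$\nu=w\mu+w\Big(\rho-\sum_{\alpha\in\Psi}\alpha\Big)-\rho,$$
where $w$ has length $j$ and $\Psi$ is a set of $i+j$ positive roots. As $\Psi$ ranges over all sets of positive roots, the expressions in brackets are the weights of $V_\rho$, counted with multiplicity. Therefore $\nu\leq w\mu\leq\mu$.

If $\nu=\mu$, the bracket equals $w^{-1}\rho$, which has multiplicity one. Then $\Psi=\{\alpha>0:w\alpha<0\}$, so $i=0$. This proves the second assertion. For the first, note that a weight occurring in $A(\mu)/\mathfrak mA(\mu)$ is both at most and at least $\mu$. ∎

**Proposition 5.2.** *Let $U$ be a finite-dimensional graded $\mathbb C[\mathfrak h]$-module, and let $f\in Z$ act on it as $f(\mu+y)$. Then*
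$$F\big(A(\mu)\otimes_{\mathbb C[\mathfrak h]}U\big)\cong M(U).$$
*In particular, $F(E(\mu))\cong M(\mu)$.*

*Proof.* By (5.2) and Frobenius reciprocity, the left side is
$$N=\big(\mathbb V\otimes\mathbb C[\mathfrak b]\otimes_{\mathbb C[\mathfrak h]}U\otimes\mathbb C_{-\mu}\big)^B,$$
with $\mathcal W$ acting through $Y^x$, $x\in\mathfrak b$. Its lowest energy space is $e^\mu\otimes1\otimes U$. The zero modes preserve this space, so we may compute them with $x=y\in\mathfrak h$. Twisting by $y$ shifts the momentum by $y$, so the zero mode of $a$ acts as $\chi_a(\mu+y)$.

We thereby obtain a homomorphism $M(U)\to N$. Its image is $F(E')$ for a submodule $E'$ containing the $V_\mu^*$-isotypic component, so it is surjective by Lemma 5.1. Moreover,
$$\operatorname{ch}N=\dim U\sum_\nu m_\nu^\mu(1)\operatorname{ch}H_\nu=\dim U\cdot\operatorname{ch}\pi_\mu,$$
because $\pi_\mu$ is the weight $\mu$ subspace of $\mathbb V$. Injectivity now follows from (2.2). ∎

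**Corollary 5.3.** *The multiplicity of $L(\nu)$ in $\operatorname{rad}^dM(\mu)/\operatorname{rad}^{d+1}M(\mu)$ is the coefficient of $t^d$ in $m_\nu^\mu(t)$.*

*Proof.* Theorem 4.1 gives $\operatorname{rad}F(E)=F(\mathfrak mE)$. Since $E(\mu)$ is generated in degree zero, $\mathfrak m^dE(\mu)=E(\mu)_{\geq d}$. ∎

## 6. The Classification

Let $\mathcal O$ be the category of finite length $\mathcal W$-modules whose composition factors are completely degenerate. All extension groups are understood in the sense of Yoneda.

**Theorem 6.1.** *The functor $F\colon\mathcal C\to\mathcal O$ is an equivalence. Consequently,*
$$\operatorname{Ext}^i_{\mathcal O}(L(\mu),L(\nu))\cong\operatorname{Hom}_G(V_\nu,\Lambda^i\mathfrak g\otimes V_\mu)\qquad(i\geq0).$$

*Proof.* Being exact and fully faithful, $F$ is injective on $\operatorname{Ext}^1$. We will show that it is surjective on $\operatorname{Ext}^1(V_\mu^*,V_\nu^*)$ and injective on $\operatorname{Ext}^2(V_\mu^*,V_\nu^*)$. The five lemma extends both statements to any first argument in $\mathcal C$, by induction on its length. A second induction on length then shows that every object of $\mathcal O$ is in the image.

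By Lemma 3.2, we may assume that $h_\mu\leq h_\nu$. Put $A=A(\mu)$ and $Q_n=A/A_{\geq n}\in\mathcal C$, so that $Q_1=V_\mu^*$. We need two claims.

*(i) Every class in $\operatorname{Ext}^2_{\mathcal C}(Q_n,V_\nu^*)$ pulls back to zero on $Q_m$ for large $m$.*

Represent the class by $0\to V_\nu^*\to X_1\to X_0\to Q_n\to0$, and lift $A\to Q_n$ to a chain map from $P_\bullet$. Its component $P_2\to V_\nu^*$ vanishes, by Lemma 5.1 and (2.1). The chain map therefore factors through the exact sequence $0\to0\to K\to P_0\to A\to0$, where $K$ is the kernel of $P_0\to A$. It also kills all degrees at least $m$, for large $m$, since a power of $\mathfrak m$ kills the $X_i$. Truncating at degree $m$ shows that the pulled-back class comes from $\operatorname{Ext}^2_{\mathcal C}(Q_m,0)=0$.

*(ii) Every extension $0\to L(\nu)\to N\to F(Q_n)\to0$ splits when pulled back to $F(Q_m)$ for large $m$.*

The lowest energy of $N$ is $h_\mu$. Let $U$ be the generalised eigenspace of $Z$, at the point $\mu$, in this energy space. It surjects onto the lowest energy space $\mathbb C[\mathfrak h]/\mathfrak y^n$ of $F(Q_n)$.

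The map $f\mapsto f(\mu+y)$ identifies the completion of $Z$ at $\mu$ with the invariants in $\mathbb C[[\mathfrak h]]$ of the stabiliser of $\mu$. This stabiliser is a reflection group, so $\mathbb C[[\mathfrak h]]$ is finite and free over that completion. The projection $\mathbb C[[\mathfrak h]]\to\mathbb C[\mathfrak h]/\mathfrak y^n$ therefore lifts $Z$-linearly to $U$, and the lift kills $\mathfrak y^k$ for some $k\geq n$.

Proposition 5.2 now gives a homomorphism $F(A/\mathfrak y^kA)\to N$ lifting the projection onto $F(Q_n)$. Its image has finite length, so by Theorem 4.1 it factors through $F$ of a finite-dimensional quotient of $A$. Any such quotient is a quotient of some $Q_m$. This proves (ii).

Taking $n=1$ in (ii), every extension of $L(\mu)$ by $L(\nu)$ is a quotient of some $F(Q_m\oplus V_\nu^*)$. It thus lies in the image of $F$, which gives surjectivity on $\operatorname{Ext}^1$.

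Suppose next that $\xi\in\operatorname{Ext}^2(V_\mu^*,V_\nu^*)$ satisfies $F\xi=0$. Let $K_n$ be the kernel of $Q_n\to Q_1$. By (i), $\xi$ is the image of some $\eta\in\operatorname{Ext}^1(K_n,V_\nu^*)$ under the connecting map, for large $n$. Since $F\xi=0$, the class $F\eta$ is the restriction of a class in $\operatorname{Ext}^1(F(Q_n),L(\nu))$. After increasing $n$, that class vanishes by (ii). Then $F\eta=0$, so $\eta=0$ and $\xi=0$.

Finally, extension groups in $\mathcal C$ are those of rational $G\ltimes\mathfrak g^*$-modules. The cohomology of the vector group $\mathfrak g^*$ is $\Lambda^\bullet\mathfrak g$, and $G$ is reductive. This gives the stated formula. ∎

## 7. Resolutions for $W_3$

In this section $\mathfrak g=\mathfrak{sl}_3$, so that $c=2$ and $Z=\mathbb C[L_0,W_0]$. We write $\theta=\alpha_1+\alpha_2$ and describe weights by their Dynkin labels. Let $M^{(2)}(\kappa)$ be the generalised Verma module of highest weight $\kappa$ on whose two-dimensional lowest energy space $L_0$ is scalar and $W_0$ is a Jordan block. The symbol $\langle d\rangle$ raises degrees by $d$, and graded maps preserve degree.

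### 7.1 A lifting lemma

For dominant $\kappa\neq0$, let $J\subset\mathbb C[\mathfrak h]$ be the ideal generated by $\mathfrak y^2$ and $(\kappa,y)$. Put $D(\kappa)=A(\kappa)/JA(\kappa)$. By (5.2), there is an exact sequence
$$0\to E(\kappa)\langle1\rangle\to D(\kappa)\to E(\kappa)\to0. \tag{7.1}$$
An element $f\in Z$ acts on $\mathbb C[\mathfrak h]/J$ as $f(\kappa)+df_\kappa(y)$. In particular, $L_0$ acts as a scalar.

If $\kappa$ is regular, the differentials $df_\kappa$ span $\mathfrak h^*$, so $F(D(\kappa))=M^{(2)}(\kappa)$. If $\kappa$ lies on a wall, they are all proportional to $\kappa$. Then $F(D(\kappa))=M(\kappa)^{\oplus2}$, and the submodule of $D(\kappa)$ generated in degree zero splits (7.1). We therefore put $\hat E(\kappa)=D(\kappa)$ for regular $\kappa$, and $\hat E(\kappa)=E(\kappa)$ otherwise.

**Lemma 7.1.** *Let $\kappa\neq0$ be dominant, and let $0\to K\to X\to E(\kappa)\langle d\rangle\to0$ be a graded exact sequence of admissible modules.*

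*(a) Suppose that $K$ is a quotient of a finite direct sum of modules $E(\kappa-\alpha_i)\langle d\rangle$, and that $L_0$ is diagonalisable on $F(X)$. Then the projection $\hat E(\kappa)\langle d\rangle\to E(\kappa)\langle d\rangle$ lifts to a graded map into $X$.*

*(b) If $K\cong E(\kappa)\langle d\rangle$, then the sequence splits.*

*Proof.* In both cases, (5.1) shows that no $\nu<\kappa$ occurs in $K$ in degree greater than $d$. Let $P_\bullet$ resolve $A(\kappa)$ as in Lemma 5.1. Any graded equivariant lift $P_0\langle d\rangle\to X$ then kills the image of $P_1\langle d\rangle$. So we obtain a graded lift $\phi\colon A(\kappa)\langle d\rangle\to X$.

Lemma 5.1 also shows that if $\phi$ kills an ideal $J'$ of $A(\kappa)[\kappa]=\mathbb C[\mathfrak h]$, then it kills $J'A(\kappa)$. In case (b), $\kappa$ occurs in $X$ only in degree $d$. Hence $\phi$ kills $\mathfrak y$ and gives a splitting.

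In case (a), $\kappa$ occurs only in degrees at most $d+1$, so $\phi$ kills $\mathfrak y^2$. In $F(A(\kappa)/\mathfrak y^2A(\kappa))$ we have
$$(L_0-h_\kappa)(e^\kappa\otimes1)=e^\kappa\otimes(\kappa,y).$$
Diagonalisability thus forces $\phi$ to kill $(\kappa,y)$. Hence $\phi$ factors through $D(\kappa)\langle d\rangle$, and we restrict it to $\hat E(\kappa)\langle d\rangle$. ∎

### 7.2 The resolutions

**Theorem 7.2.** *For every $\lambda=(a,b)\in P_+$, there is an exact sequence*
$$0\to\mathcal M_4\to\mathcal M_3\to\mathcal M_2\to\mathcal M_1\to M(a,b)\to L(a,b)\to0$$
*with the following terms.*

*If $a,b\geq1$:*
$$\begin{aligned}
\mathcal M_1&=M(a+2,b-1)\oplus M^{(2)}(a+1,b+1)\oplus M(a-1,b+2),\\
\mathcal M_2&=M^{(2)}(a+3,b)\oplus M(a+1,b+1)^{\oplus2}\oplus M^{(2)}(a,b+3),\\
\mathcal M_3&=M(a+3,b)\oplus M^{(2)}(a+2,b+2)\oplus M(a,b+3),\\
\mathcal M_4&=M(a+2,b+2).
\end{aligned}$$

*If $a\geq1$ and $b=0$ (and symmetrically if $a=0$ and $b\geq1$):*
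$$\begin{aligned}
\mathcal M_1&=M^{(2)}(a+1,1)\oplus M(a-1,2),\\
\mathcal M_2&=M(a+3,0)\oplus M(a+1,1)\oplus M^{(2)}(a,3),\\
\mathcal M_3&=M^{(2)}(a+2,2)\oplus M(a,3),\\
\mathcal M_4&=M(a+2,2).
\end{aligned}$$

*If $a=b=0$:*
$$\mathcal M_1=M^{(2)}(1,1),\quad\mathcal M_2=M(3,0)\oplus M(0,3),\quad\mathcal M_3=M(2,2),\quad\mathcal M_4=0.$$

*Proof.* We start from a Koszul complex and replace its terms one at a time. Put
$$\kappa=\lambda+\theta,\qquad\kappa_i=\kappa+\alpha_i,\qquad\kappa'=\lambda+2\theta.$$
The weights $\kappa$ and $\kappa'$ are regular, while $\kappa_1=(a+3,b)$ and $\kappa_2=(a,b+3)$. Let $\xi_1,\xi_2,\xi_\theta$ be the root coordinates on $\mathfrak n$. The first two are $B$-eigenvectors.

*Step 0: The Koszul complex.* The $B$-modules $\mathbb C[\mathfrak n]\otimes\Lambda^i\mathfrak n^*\otimes\mathbb C_{-\lambda}$ resolve $\mathbb C_{-\lambda}$. They are filtered by modules $\mathbb C[\mathfrak n]\otimes\mathbb C_{-\mu}$, with $\mu$ among $\lambda$, $\kappa-\alpha_j$, $\kappa$, $\kappa_j$ and $\kappa'$. All of these weights are dominant, except that $\kappa-\alpha_j$ may pair with $\alpha_j$ to give $-1$.

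In that exceptional case, consider
$$0\to\mathbb C[\mathfrak n]\otimes\mathbb C_{-\kappa}\xrightarrow{\ \xi_j\ }\mathbb C[\mathfrak n]\otimes\mathbb C_{\alpha_j-\kappa}\to\mathbb C[\mathfrak n]/(\xi_j)\otimes\mathbb C_{\alpha_j-\kappa}\to0.$$
Here $\mathbb C[\mathfrak n]/(\xi_j)$ is a module for the minimal parabolic subgroup of $\alpha_j$, and the line bundle has degree $-1$ on the corresponding projective lines. The last term therefore has no cohomology. So the middle term has no higher cohomology, and
$$\xi_j\colon E(\kappa)\langle1\rangle\to E(\kappa-\alpha_j)\ \text{ is an isomorphism if }\kappa-\alpha_j\notin P_+. \tag{7.2}$$

Applying $I$ now gives a graded exact sequence $0\to K_3\to K_2\to K_1\to E(\lambda)\to V_\lambda^*\to0$, with $K_3=E(\kappa')\langle3\rangle$. The element $\xi_1\wedge\xi_2$ defines a submodule $E(\kappa)\langle2\rangle\subset K_2$. The differential maps it injectively, by $(\xi_1,-\xi_2)$, into the submodule $\bigoplus_jE(\kappa-\alpha_j)\langle1\rangle$ of $K_1$. Let $S$ be the cokernel of this injection.

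Dividing $K_2$ and $K_1$ by these copies of $E(\kappa)\langle2\rangle$, we obtain exact sequences
$$0\to K_3\to\bar K_2\to\bar K_1\to E(\lambda)\to V_\lambda^*\to0,\qquad0\to S\to\bar K_1\to E(\kappa)\langle1\rangle\to0, \tag{7.3}$$
where $\bar K_2=E(\kappa_1)\langle2\rangle\oplus E(\kappa_2)\langle2\rangle$. Since $\kappa$ does not occur in $\bar K_2$, the map $\bar K_1[\kappa]\to E(\lambda)[\kappa]$ is bijective.

*Step 1: The first term.* The nilpotent part of $L_0$ is a module endomorphism of $F(\bar K_1)$. It kills $F(S)$, which is a quotient of a sum of Verma modules, so it factors through $M(\kappa)$. Its image lies in the kernel of $F(\bar K_1)\to M(\lambda)$, whose energies all exceed $h_\kappa$. It is therefore zero.

Lemma 7.1(a) now gives a map $\hat E(\kappa)\langle1\rangle\to\bar K_1$. Combining it with the maps into $S$, we obtain
$$C_1=\hat E(\kappa)\langle1\rangle\oplus\bigoplus_{j:\ \kappa-\alpha_j\in P_+}E(\kappa-\alpha_j)\langle1\rangle\longrightarrow\bar K_1.$$
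We claim that this is surjective, with kernel $Y_1\cong E(\kappa)\langle2\rangle^{\oplus s}$, where $s$ is the number of non-zero Dynkin labels of $\lambda$.

- If $s=2$, the sum over $j$ surjects onto $S$ with kernel $E(\kappa)\langle2\rangle$. By (7.1) and the snake lemma, $Y_1$ is an extension of $E(\kappa)\langle2\rangle$ by itself. It splits by Lemma 7.1(b).
- If $s=1$, the sum over $j$ maps isomorphically onto $S$, by (7.2). The claim follows from (7.1).
- If $s=0$, then $S\cong E(\kappa)\langle2\rangle$ by (7.2), so $C_1$ covers the degree one part of $\bar K_1$. It thus surjects onto $E(0)_{\geq1}$, which is generated in degree one. Hence it covers $\bar K_1[\kappa]$, and this isotypic component generates $\bar K_1$. The modules $C_1$ and $\bar K_1$ have equal multiplicities, so the map is an isomorphism.

*Step 2: The second term.* Let $X_1\subseteq C_1\oplus\bar K_2$ be the fibre product over $\bar K_1$. Then $L_0$ is diagonalisable on $F(X_1)$, and we have exact sequences
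$$0\to Y_1\to X_1\to\bar K_2\to0,\qquad0\to K_3\to X_1\to C_1\to E(\lambda).$$
Apply Lemma 7.1(a) to the preimage in $X_1$ of each summand $E(\kappa_i)\langle2\rangle$ of $\bar K_2$. This gives a surjection
$$C_2=Y_1\oplus\hat E(\kappa_1)\langle2\rangle\oplus\hat E(\kappa_2)\langle2\rangle\longrightarrow X_1.$$
By (7.1), its kernel $Y_2$ is isomorphic to the direct sum of the $E(\kappa_i)\langle3\rangle$ for which $\kappa_i$ is regular.

*Step 3: The last two terms.* The kernel $X_2$ of $C_2\to C_1$ fits into
$$0\to Y_2\to X_2\to E(\kappa')\langle3\rangle\to0.$$
If $\lambda=0$, then $Y_2=0$, and we take $C_3=X_2$ and $C_4=0$. Otherwise, note that each $\kappa'-\kappa_i$ is a simple root and that $L_0$ is diagonalisable on $F(X_2)\subseteq F(C_2)$. Lemma 7.1(a) gives a surjection
$$C_3=Y_2\oplus\hat E(\kappa')\langle3\rangle\longrightarrow X_2,$$
whose kernel is $C_4\cong E(\kappa')\langle4\rangle$.

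The modules $\mathcal M_i=F(C_i)$ form the required resolution, by Proposition 5.2. ∎

**Example 2.** For $\lambda=0$, the theorem says that the kernel of $M^{(2)}(1,1)\to M(0,0)$ is generated by singular vectors of weights $(3,0)$ and $(0,3)$. These are the vectors $u'_{30}$ and $u'_{03}$ of [BMP2, Table Ia].

For $\lambda=(0,1)$, it gives $\mathcal M_2=M(0,4)\oplus M(1,2)\oplus M^{(2)}(3,1)$. The first summand matches the vector $u'_{04}$ of [BMP2, Table IIa]. The other two match the vector $u_{12}$ and the doublet $(v_{31},u_{31})$, found there in the intersection of the images of $M(2,0)$ and $M^{(2)}(1,2)$.

## 8. Subsingular Vectors

Theorem 4.1 turns questions about singular vectors into finite-dimensional calculations. We use this first to rule out resolutions in higher rank, and then to show that the Jordan blocks in Theorem 7.2 are not redundant.

Let $e_i,f_i$ be Chevalley generators, with $[e_i,f_i]=\alpha_i$, and write $\mu_i=(\mu,\alpha_i)$. An element $\sigma\in E(\lambda)[\mu]$ is a polynomial map $\mathfrak n\to V_\mu$. If it has degree one, then $B$-invariance says that
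$$\sigma(\mathfrak g_\delta)\text{ has weight }\lambda+\delta,\qquad\sigma([e,X])=e\,\sigma(X)\quad(e,X\in\mathfrak n). \tag{8.1}$$
The image of a non-zero $\sigma$ of degree one therefore contains the highest weight vector $v$ of $V_\mu$.

For $\varphi\in\operatorname{Hom}_G(\mathfrak g\otimes V_\mu,V_\nu)$, define
$$(\varphi\sigma)(x)=\varphi(x\otimes\sigma(x)).$$
This operation raises the degree by one. It maps $E'[\mu]$ into $E'[\nu]$ for every equivariant submodule $E'$.

Let $\psi$ be the coefficient of the highest weight vector of $V_\nu$ in $\varphi$. Then
$$\psi(X\otimes f_iw)=\psi([X,f_i]\otimes w), \tag{8.2}$$
so $\varphi$ is determined by the restriction of $\psi$ to $\mathfrak g_{\nu-\mu}\otimes v$. Finally, recall from [PRV] that
$$\dim\operatorname{Hom}_G(\mathfrak g\otimes V_\mu,V_\nu)=\dim\{X\in\mathfrak g_{\nu-\mu}:(\operatorname{ad}e_i)^{\mu_i+1}X=0\text{ for all }i\}. \tag{8.3}$$

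**Theorem 8.1.** *Let $r\geq3$ and let $\lambda\in P_+$ be regular. The maximal submodule of $M(\lambda)$ is not generated by singular vectors. There is no exact sequence $\mathcal M_1\to\mathcal M_0\to L(\lambda)\to0$ in which $\mathcal M_0$ and $\mathcal M_1$ are direct sums of generalised Verma modules.*

*Proof.* Choose simple roots $\alpha_1,\alpha_2,\alpha_3$ forming a chain of type $A_3$, and put
$$\mu=\lambda+\alpha_1+\alpha_2+\alpha_3,\qquad\nu=\mu-\alpha_1.$$
Since $\lambda$ is regular, $\lambda+\delta$ is dominant for every positive root $\delta$. In particular, $\mu$ and $\nu$ are dominant. Bott's theorem gives $E(\lambda)_1=\bigoplus_{\delta>0}V_{\lambda+\delta}^*$.

Let $\sigma$ span $E(\lambda)_1[\mu]$, normalised so that $\sigma([e_1,[e_2,e_3]])=v$. By (8.1), there are scalars $b_1,b_2,b_3$ with
$$\sigma(e_3)=b_1f_1f_2v+b_2f_2f_1v,\qquad\sigma(e_2)=b_3f_1f_3v.$$
Moreover, $e_1e_2\sigma(e_3)=v$ and $e_1\sigma(e_3)=0$. If $b_2$ were zero, the second equation would read $b_1(\mu_1+1)f_2v=0$. Then $\sigma(e_3)=0$, contradicting the first. Hence $b_2\neq0$.

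As $\mu_1=\lambda_1+1\geq2$, (8.3) provides a non-zero $\varphi\colon\mathfrak g\otimes V_\mu\to V_\nu$, and it has $\psi(f_1\otimes v)\neq0$. Take $x=e_2+e_3$. Discarding terms of the wrong weight and applying (8.2), we find
$$\begin{aligned}\psi(x\otimes\sigma(x))&=\psi(e_2\otimes\sigma(e_3))+\psi(e_3\otimes\sigma(e_2))\\&=b_2\,\psi(\alpha_2\otimes f_1v)=b_2\,\psi(f_1\otimes v)\neq0.\end{aligned}$$
Thus $\varphi\sigma\neq0$.

The summand $V_\mu^*$ of $E(\lambda)_1$ defines a surjection $\operatorname{rad}M(\lambda)\to L(\mu)$. Suppose that $\operatorname{rad}M(\lambda)$ is generated by singular vectors. Then some homogeneous singular vector $w$ has non-zero image. This image is singular in $L(\mu)$, so $w$ has energy $h_\mu$. The submodule $F(E')$ generated by $w$ therefore has no energy below $h_\mu$.

However, $E'[\mu]$ contains an element $\sigma'$ whose degree one component is $\sigma$. The element $\varphi\sigma'\in E'[\nu]$ has degree two component $\varphi\sigma\neq0$. So $F(E')$ contains a vector of energy $h_\nu<h_\mu$, a contradiction.

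Suppose finally that an exact sequence as in the statement exists. Since $\operatorname{Sing}L(\lambda)$ is the lowest energy space, the map $\mathcal M_0\to L(\lambda)$ lifts to a surjection onto $M(\lambda)$. The kernel of $\mathcal M_0\to L(\lambda)$ then surjects onto $\operatorname{rad}M(\lambda)$. The latter is thus a quotient of $\mathcal M_1$, so it is generated by singular vectors. We have just excluded this. ∎

For $W_4$ and $\lambda=\rho$, for example, the obstruction appears at level $h_\mu-h_\lambda=4$.

**Proposition 8.2.** *In the resolutions constructed in Theorem 7.2, the differential is injective on the lowest energy space of every summand $M^{(2)}$.*

*Proof.* Consider a summand $D(\mu)$, so that $\mu$ is regular. It suffices to show that the image of its generator, or some component $\sigma$ of this image, satisfies $\varphi\sigma\neq0$ for some $\varphi\colon\mathfrak g\otimes V_\mu\to V_\mu$. For then $\mu$ occurs in the image in two different degrees. By (8.3), $\eta=\psi(\,\cdot\otimes v)$ may be any linear function on $\mathfrak h$.

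For the summand of $\mathcal M_1$, we have $\mu=\lambda+\theta$, and $\sigma\in E(\lambda)_1[\mu]$ is non-zero by the remark after (7.3). Normalise it by $\sigma([e_1,e_2])=v$. Then (8.1) gives $\sigma(e_2)=f_1v/\mu_1$ and $\sigma(e_1)=-f_2v/\mu_2$. At $x=e_1+e_2$, we get
$$\psi(x\otimes\sigma(x))=\eta(\alpha_1/\mu_1-\alpha_2/\mu_2),$$
which is non-zero for suitable $\eta$.

For the other summands, we use the Koszul differentials. The induced maps $E(\kappa_i)\langle2\rangle\to E(\kappa)\langle1\rangle$ and $E(\kappa')\langle3\rangle\to E(\kappa_i)\langle2\rangle$ are multiplication by $\pm\xi_1$ or $\pm\xi_2$. So the image of the generator has a component $\sigma\in D(\tau)_1[\mu]$, where $\tau=\mu-\alpha_j$ is regular and $\sigma(e_j)\neq0$.

Here $\sigma$ is a linear map on $\mathbb Cy_0\oplus\mathfrak n$, where $y_0\in\mathfrak h$ spans the line orthogonal to $\tau$. Normalising $\sigma(e_j)=v$, invariance gives $\sigma(y_0)=-(\alpha_j,y_0)f_jv/\mu_j$. The coefficient in $\psi(x\otimes\sigma(x))$ of the product of the $y_0$ and $e_j$ coordinates is then
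$$\eta\big(y_0-(\alpha_j,y_0)\,\alpha_j/\mu_j\big).$$
Since $\tau$ is regular, $y_0$ is not proportional to $\alpha_j$. This coefficient is therefore non-zero for suitable $\eta$. ∎

## 9. Summary of Results

**Theorem 9.1.** *Let $\mathcal W$ be the principal W-algebra of a simple simply-laced Lie algebra $\mathfrak g$ at $c=\operatorname{rank}\mathfrak g$, and let $\lambda,\mu,\nu$ be dominant integral weights.*

1. *The finite length $\mathcal W$-modules with completely degenerate composition factors, logarithmic modules included, form a category equivalent to that of the finite-dimensional rational representations of $G\ltimes\mathfrak g^*$.*
2. *In this category, $\operatorname{Ext}^i(L(\mu),L(\nu))\cong\operatorname{Hom}_G(V_\nu,\Lambda^i\mathfrak g\otimes V_\mu)$ for all $i$.*
3. *The submodules of $M(\mu)$ correspond bijectively to the equivariant submodules of $E(\mu)$. The multiplicity of $L(\nu)$ in its $d$-th radical layer is the coefficient of $t^d$ in $m_\nu^\mu(t)$.*
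4. *If $\mathfrak g=\mathfrak{sl}_3$, then $L(\lambda)$ has a resolution of length at most four by generalised Verma modules on which $L_0$ is diagonalisable. It is of one of the three types listed in Theorem 7.2.*
5. *If $\operatorname{rank}\mathfrak g\geq3$ and $\lambda$ is regular, then $L(\lambda)$ has no resolution by generalised Verma modules, finite or infinite.*

Resolutions of all completely degenerate irreducible modules at $c=\operatorname{rank}\mathfrak g$ therefore exist only for the Virasoro algebra, where they are classical, and for $W_3$. We have not determined which non-regular weights admit one in higher rank, and we have not treated other central charges.
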